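\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}
\title{The Normal Moore Space Conjecture up to $\beth_\omega$\\ from One Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prob}[definition]{Problem}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{claim}{Claim}[definition]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}
\newcommand{\nm}{\mathfrak{nm}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}\maketitle

\begin{abstract}
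A $Q$-set exists exactly when some separable normal Moore space is not metrizable.
We study the least density $\nm$ of a normal nonmetrizable Moore space.
Fleissner's example gives $\nm\leq\beth_\omega^+$ unless $0^\dagger$ exists, and the known models with no counterexample at all use strong compactness.

We prove that one measurable cardinal suffices for the consistency of $\nm=\beth_\omega^+$.
Thus Fleissner's bound is optimal, and the Normal Moore Space Conjecture is consistent with Zermelo set theory with choice, relative to a measurable cardinal.
The main new ingredient is a way of stepping up collectionwise normality from one cardinal to the next that uses no large cardinals.

In the other direction, we construct in ZFC a normal Moore space of cardinality at most $2^{2^{\aleph_1}}$ whose metrizability implies a strong form of Chang's Conjecture. Hence $\nm\leq 2^{2^{\aleph_1}}$ unless $0^\#$ exists.
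\end{abstract}

\section{Introduction}

The Normal Moore Space Conjecture (NMSC) is the assertion that every normal Moore space is metrizable. It goes back to Jones \cite{jones}; see \cite{fleissner84,tall} for its history.
All spaces in this paper are $T_1$, and we use the following terminology.

\begin{itemize}
\item A Moore space is a regular space with a development. This is a sequence $(\mathcal G_m:m<\omega)$ of open covers such that the sets $\bigcup\{G\in\mathcal G_m:x\in G\}$ form a local base at each point $x$.
\item An indexed family of subsets of a space is discrete if every point has a neighborhood meeting at most one of its terms.
\item A space is $\lambda$-collectionwise normal if every discrete family of at most $\lambda$ closed sets can be separated by pairwise disjoint open sets. It is collectionwise normal if this holds for every $\lambda$.
\item A space is subparacompact if every open cover has a closed refinement which is a countable union of discrete families.
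\end{itemize}

Every normal space is $\aleph_0$-collectionwise normal. Every Moore space is first-countable and subparacompact, and it is metrizable if and only if it is collectionwise normal \cite{bing}.

A $Q$-set is an uncountable set of reals in which every subset is a relative $G_\delta$. By theorems of Bing \cite{bing} and Heath \cite{heath}, there is a $Q$-set if and only if NMSC has a separable counterexample.
The cardinal characteristics attached to this case have been studied by Brendle \cite{brendle}, by Banakh and Bazylevych \cite{bb}, and by Rodrigues \cite{rodrigues}, who locate the least sizes of spaces that fail to be $Q$-spaces.
Here we return to the metrization problem behind $Q$-sets, and locate the first counterexample when it is not separable.

\begin{definition}
$\nm$ is the least density of a normal nonmetrizable Moore space. If there is no such space, we put $\nm=\infty$.
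\end{definition}

So $\nm=\aleph_0$ if and only if there is a $Q$-set, and NMSC says that $\nm=\infty$.

Nyikos \cite{nyikos} derived NMSC from the Product Measure Extension Axiom, which is consistent relative to a strongly compact cardinal.
Dow, Tall and Weiss \cite{dtw} obtained NMSC by adding supercompact many Cohen reals, and Bagaria and da Silva \cite{bds} showed that an $\omega_1$-strongly compact cardinal is enough for its consistency.
Weaker hypotheses give fragments of the conjecture near the continuum $\mathfrak c$.
A weakly compact cardinal is known to suffice for spaces of cardinality at most $\mathfrak c$; see \cite{dtw}.
A measurable cardinal yields a real-valued measure on $\mathfrak c$, and Nyikos's argument then separates as many closed sets as the measure has independent events. This number is at most $2^{\mathfrak c}$.
We know of no earlier model of $\nm>(2^{\mathfrak c})^+$ that does not use some degree of strong compactness beyond measurability.

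That large cardinals are needed for the full conjecture follows from a construction of Fleissner.

\begin{thm}[Fleissner \cite{fleissner82}]\label{thm:fleissner}
Let $\mu$ be an uncountable strong limit cardinal of countable cofinality with $2^\mu=\mu^+$. Suppose that $\{\delta<\mu^+:\cf\delta=\omega\}$ has a nonreflecting stationary subset, as it does under $\square_\mu$. Then there is a normal nonmetrizable Moore space of cardinality $\mu^+$.
\end{thm}

The least such strong limit cardinal is $\beth_\omega=\sup\{\mathfrak c,2^{\mathfrak c},2^{2^{\mathfrak c}},\dots\}$.
By the covering lemmas of Dodd and Jensen \cite{dj}, the hypotheses of Theorem~\ref{thm:fleissner} hold at $\beth_\omega$ unless $0^\dagger$ exists.
Therefore $\nm>\beth_\omega^+$ is strictly stronger, in consistency strength, than a measurable cardinal.
This leaves the whole interval between $2^{\mathfrak c}$ and $\beth_\omega$.

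\begin{prob}\label{prob:main}
Which large cardinals are needed to make all normal Moore spaces of density at most $\beth_\omega$ metrizable? Is strong compactness needed there, or is Fleissner's bound the true one?
\end{prob}

Our main result is that a single measurable cardinal reaches Fleissner's bound.

\begin{thm}\label{thm:main}
If the existence of a measurable cardinal is consistent with ZFC, then so is the conjunction of the following statements.
\begin{enumerate}[label=(\arabic*)]
\item Every normal, first-countable, subparacompact space is $\beth_\omega$-collectionwise normal.
\item $\nm=\beth_\omega^+$.
\end{enumerate}
\end{thm}

Item (1) puts no restriction on the size of the space.

In Section~\ref{sec:space}, we show that some large cardinal is needed well below $\beth_\omega$. We define a normal Moore space in ZFC, and prove that it is not metrizable unless $0^\#$ exists.

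In Section~\ref{sec:step}, we isolate a principle $S(\lambda,\nu)$ which turns $\nu$-collectionwise normality into $\lambda$-collectionwise normality. The earlier proofs of NMSC separate a discrete family in a single step. Here the separation already obtained at $\nu$ is used to reach $\lambda$.

In Section~\ref{sec:model}, we show that adding Cohen subsets of a regular cardinal $\sigma$ forces $S(\sigma^{++},\sigma^+)$, and we prove Theorem~\ref{thm:main}. The measurable cardinal is used only for the first step.

We do not determine the consistency strength of the full conjecture, and our two bounds for Problem~\ref{prob:main} do not meet exactly.

\subsection*{Summary of results}

\begin{itemize}
\item From one measurable cardinal we obtain a model of $\nm=\beth_\omega^+$ (Theorem~\ref{thm:main}). No larger value can be obtained from this hypothesis.
\item Relative to a measurable cardinal, NMSC is consistent with Zermelo set theory with choice (Corollary~\ref{cor:zermelo}).
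\item Relative to ZFC alone, it is consistent that every $\aleph_1$-collectionwise normal Moore space is $\beth_\omega$-collectionwise normal (Theorem~\ref{thm:free}).
\item If $\nm>2^{2^{\aleph_1}}$, then a strong form of Chang's Conjecture holds at $2^{\aleph_1}$, and $0^\#$ exists (Proposition~\ref{prop:chang} and Theorem~\ref{thm:sharp}).
\end{itemize}

\section{A normal Moore space in ZFC}\label{sec:space}

Like the spaces of Navy and Fleissner (see \cite{fleissner82,fleissner84}), our space consists of branches of a tree, together with isolated points which join pairs of nodes. Its normality will not depend on any hypothesis. We keep only those branches which carry enough information to verify it.

Fix distinct reals $r_\delta\in{}^\omega2$ and injections $e_\delta:\delta\to\omega$, for $\delta<\omega_1$. For $m<\omega$, put
\[
\tau_m(\delta)=\bigl(r_\delta\res m,\ \{\zeta<\delta:e_\delta(\zeta)<m\}\bigr).
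\]
The second component is a finite subset of $\delta$.

\begin{lemma}\label{lem:types}
There is a function $k:\omega_1\times\omega_1\to\omega$ with the following property. If $\delta\neq\delta'$, $\zeta\geq\min\{\delta,\delta'\}$ and $m>\max\{k(\zeta,\delta),k(\zeta,\delta')\}$, then $\tau_m(\delta)\neq\tau_m(\delta')$.
\end{lemma}

\begin{proof}
Fix $\zeta$. For $\delta>\zeta$, let $k(\zeta,\delta)=e_\delta(\zeta)$.
List the ordinals $\delta\leq\zeta$ without repetitions in order type at most $\omega$. For each of them, choose $k(\zeta,\delta)$ so large that $r_\delta$ differs below $k(\zeta,\delta)$ from $r_\gamma$ for each of the finitely many $\gamma$ listed before $\delta$.

Suppose that $\delta<\delta'$. If $\zeta\geq\delta'$, then $r_\delta\res m\neq r_{\delta'}\res m$. If $\delta\leq\zeta<\delta'$, then $\zeta$ belongs to the second component of $\tau_m(\delta')$ but not to that of $\tau_m(\delta)$.
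\end{proof}

Let $\Omega={}^{\omega_1}2$, and let $E$ be the set of all pairs $(Z,\varphi)$ with $Z\in\Omega$ and $\varphi:\Omega\to\omega_1$. For a finite or infinite sequence $a$ of elements of $E$, write $a(i)=(Z^a_i,\varphi^a_i)$.

\begin{definition}\label{def:space}
Let $B$ be the set of all $(\delta,a)\in\omega_1\times E^\omega$ such that
\begin{equation}\label{eq:branch}
\forall Z\in\Omega\ \exists i<\omega\ \bigl(Z=Z^a_i\ \text{ or }\ \varphi^a_i(Z)\geq\delta\bigr).
\end{equation}
For $m<\omega$, let $I_m$ be the set of all pairs $(\{\delta,\delta'\},t)$, where $\delta,\delta'<\omega_1$ are distinct, $t\in E^m$, and
\begin{equation}\label{eq:edge}
\tau_m(\delta)=\tau_m(\delta')\qquad\text{and}\qquad Z^t_i(\delta)=Z^t_i(\delta')\ \text{ for all }i<m.
\end{equation}
Put $I=\bigcup_{m<\omega}I_m$ and $\mathbb X=B\cup I$. For $\delta<\omega_1$ and $s\in E^{<\omega}$, let
\[
N(\delta,s)=\{(\delta,a)\in B:s\subseteq a\}\cup\{(u,t)\in I:\delta\in u\text{ and }s\subseteq t\}.
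\]
The points of $I$ are isolated, and the sets $N(\delta,a\res m)$, $m<\omega$, form a local base at $(\delta,a)\in B$.
\end{definition}

\begin{lemma}\label{lem:moore}
$\mathbb X$ is a Moore space of cardinality at most $2^{2^{\aleph_1}}$, and every subset of each $I_m$ is clopen.
\end{lemma}

\begin{proof}
The bound follows from $|E|=2^{2^{\aleph_1}}$. The sets $N(\delta,s)$ are open, and $N(\delta,s)$ misses $I_m$ when $|s|>m$. Hence subsets of $I_m$ are clopen, and $\mathbb X$ is $T_1$.

We check that $N(\delta,s)$ is closed. Let $(\delta',a)\in B\setminus N(\delta,s)$. If $\delta'=\delta$, then $N(\delta,a\res|s|)$ misses $N(\delta,s)$. Otherwise, choose $m$ with $r_\delta\res m\neq r_{\delta'}\res m$. By \eqref{eq:edge}, $N(\delta',a\res m)$ misses $N(\delta,s)$. Thus $\mathbb X$ has a base of clopen sets, and so it is regular.

Let $\mathcal G_m$ consist of the sets $N(\delta,s)$ with $|s|=m$, together with the singletons of points of $I$. The star of $(\delta,a)\in B$ with respect to $\mathcal G_m$ is $N(\delta,a\res m)$. The star of a point of $I_n$ is a singleton once $m>n$. So $(\mathcal G_m:m<\omega)$ is a development.
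\end{proof}

\begin{proposition}\label{prop:normal}
$\mathbb X$ is normal.
\end{proposition}

\begin{proof}
For $W\subseteq\omega_1\times E^n$, write $[W]=\{(\delta,a)\in B:(\delta,a\res n)\in W\}$.

\begin{claim}
The sets $[W]$ and $B\setminus[W]$ have disjoint open neighborhoods.
\end{claim}

\begin{proof}[Proof of the claim]
For $s\in E^n$, let $Y_s\in\Omega$ be the characteristic function of $\{\delta:(\delta,s)\in W\}$.
Given $x=(\delta,a)\in B$, let $i(x)$ be the least $i$ witnessing \eqref{eq:branch} for $Z=Y_{a\res n}$. Choose $m(x)>\max\{n,i(x)\}$ such that
\[
m(x)>k\bigl(\varphi^a_l(Y_{a\res n}),\delta\bigr)\qquad\text{for all }l\leq i(x),
\]
and put $N_x=N(\delta,a\res m(x))$.

Let $x=(\delta,a)\in[W]$ and $x'=(\delta',a')\in B\setminus[W]$, and suppose that $N_x\cap N_{x'}\neq\emptyset$.
Then $a\res n=a'\res n$. Writing $Z=Y_{a\res n}$, we have $Z(\delta)=1$ and $Z(\delta')=0$. In particular $\delta\neq\delta'$. So a common point has the form $(\{\delta,\delta'\},t)\in I_m$, where $t$ extends both $a\res m(x)$ and $a'\res m(x')$.

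Let $l=\min\{i(x),i(x')\}$. Then $a(l)=t(l)=a'(l)$. By \eqref{eq:edge}, $Z^t_l(\delta)=Z^t_l(\delta')$, so $Z\neq Z^t_l$. Since $l$ witnesses \eqref{eq:branch} for one of the two points, the ordinal $\zeta=\varphi^t_l(Z)$ is at least $\min\{\delta,\delta'\}$.
Moreover, $m\geq m(x)>k(\zeta,\delta)$ and $m\geq m(x')>k(\zeta,\delta')$. By Lemma~\ref{lem:types}, $\tau_m(\delta)\neq\tau_m(\delta')$, which contradicts \eqref{eq:edge}.
\end{proof}

Let $F_0,F_1$ be disjoint closed sets. For $n<\omega$, put
\[
W_n=\{(\delta,s)\in\omega_1\times E^n:N(\delta,s)\cap F_1=\emptyset\}.
\]
By the claim, there is an open set $O_n\supseteq[W_n]$ whose closure misses $B\setminus[W_n]$. We may take $O_n$ disjoint from $F_1$. As all points outside $B$ are isolated, $O_n$ is clopen.
The sets $O_n$ and $F_0\cap I_n$, for $n<\omega$, cover $F_0$. So $F_0$ is covered by countably many clopen sets $C^0_n$ which miss $F_1$. Symmetrically, $F_1$ is covered by clopen sets $C^1_n$ which miss $F_0$. The open sets
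\[
\bigcup_{n<\omega}\Bigl(C^j_n\setminus\bigcup_{l\leq n}C^{1-j}_l\Bigr)\qquad(j=0,1)
\]
separate $F_0$ and $F_1$.
\end{proof}

The conclusion of the next proposition is the analogue, with $2^{\aleph_1}$ in place of $\omega_2$, of the Strong Chang's Conjecture of Todor\v cevi\'c \cite{todorcevic}; see \cite{cox} for its variants.

\begin{proposition}\label{prop:chang}
Assume that $\mathbb X$ is $\aleph_1$-collectionwise normal, and let $\theta$ be a sufficiently large regular cardinal. Then there is $z\in H(\theta)$ with the following property. For every countable $M\prec H(\theta)$ with $z\in M$, there is a countable $M'\prec H(\theta)$ such that
\[
M\subseteq M',\qquad M'\cap\omega_1=M\cap\omega_1,\qquad M'\cap\Omega\neq M\cap\Omega.
\]
\end{proposition}

\begin{proof}
The closed sets $H_\delta=B\cap N(\delta,\emptyset)$, $\delta<\omega_1$, form a discrete family. Let $O_\delta\supseteq H_\delta$ be pairwise disjoint open sets. For $s\in E^m$, put
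\[
D_s=\{\delta<\omega_1:N(\delta,s)\subseteq O_\delta\},\qquad
\pi_s(\delta)=\bigl(\tau_m(\delta),\ (Z^s_i(\delta):i<m)\bigr).
\]
The map $\pi_s$ is injective on $D_s$. Indeed, if $\delta,\delta'\in D_s$ were distinct with the same image, then $(\{\delta,\delta'\},s)$ would be a point of $O_\delta\cap O_{\delta'}$.

Let $z=((D_s,\pi_s):s\in E^{<\omega})$, and let $M$ be as in the statement. Put $\delta=M\cap\omega_1$, and let $a\in E^\omega$ enumerate $E\cap M$.

We claim that $(\delta,a)\notin B$. Otherwise, as $O_\delta$ is open, $\delta\in D_s$ for some finite initial segment $s$ of $a$. We have $s\in M$. Also $\pi_s(\delta)\in M$, since it consists of two finite binary sequences and a finite subset of $\delta$. As $\delta$ is the unique element of $D_s$ with this image, $\delta\in M$, a contradiction.

So \eqref{eq:branch} fails. That is, there is $Z\in\Omega\setminus M$ such that $\varphi(Z)<\delta$ for every function $\varphi:\Omega\to\omega_1$ in $M$. Let
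\[
M'=\{f(Z):f\in M\text{ is a function with domain }\Omega\}.
\]
Then $M\cup\{Z\}\subseteq M'$, and $M'\prec H(\theta)$ by the Tarski--Vaught test. If $f(Z)<\omega_1$, replace by $0$ all values of $f$ which are not countable ordinals. The resulting function is in $M$, so $f(Z)<\delta$. Thus $M'\cap\omega_1=\delta$.
\end{proof}

\begin{thm}\label{thm:sharp}
If $0^\#$ does not exist, then $\mathbb X$ is not $\aleph_1$-collectionwise normal. In particular, $\nm\leq2^{2^{\aleph_1}}$.
\end{thm}

\begin{proof}
Suppose that $\mathbb X$ is $\aleph_1$-collectionwise normal. Apply Proposition~\ref{prop:chang} $\omega_1$ times, taking unions at limit stages. We obtain $M\prec H(\theta)$ such that $M\cap\omega_1$ is countable and $M\cap\Omega$ is uncountable. Since $M$ contains a bijection between $\Omega$ and an ordinal, $M\cap\theta$ is uncountable.

The inverse of the transitive collapse of $M\cap L_\theta$ is then an elementary embedding $L_\alpha\to L_\theta$ with $\alpha\geq\omega_1$ and a countable critical point. By a theorem of Kunen \cite[Theorem~21.1]{kanamori}, an elementary embedding $L_\alpha\to L_\beta$ with critical point below $|\alpha|$ implies that $0^\#$ exists.
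\end{proof}

\section{Stepping up collectionwise normality}\label{sec:step}

Let $(H_y:y<\lambda)$ be a discrete family of closed sets in a normal first-countable space. Each function $Z:\lambda\to2$ splits the family into two parts, which can be separated. This assigns to each point of each $H_y$ a natural number, the index of a basic neighborhood which lies on the correct side.
As in \cite{nyikos}, two points get disjoint neighborhoods if both receive small numbers from one function $Z$ which distinguishes their indices.
The following principle asks for such a function only when the two points have the same color, and it allows uncountably many colors.

\begin{definition}\label{def:S}
Let $\nu\leq\lambda$ be infinite cardinals. The principle $S(\lambda,\nu)$ asserts that there are a set $\Theta$, functions $Z_\xi:\lambda\to2$ for $\xi\in\Theta$, and maps
\[
h:\lambda\times{}^\Theta\omega\to\nu,\qquad n:\lambda\times{}^\Theta\omega\to\omega
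\]
with the following property. Whenever $y\neq y'$ and $h(y,c)=h(y',c')$, there is $\xi\in\Theta$ such that
\begin{equation}\label{eq:S}
Z_\xi(y)\neq Z_\xi(y'),\qquad c(\xi)\leq n(y,c),\qquad c'(\xi)\leq n(y',c').
\end{equation}
We call $h(y,c)$ the \emph{color} of $(y,c)$.
\end{definition}

\begin{thm}\label{thm:step}
Assume $S(\lambda,\nu)$. Then every normal, first-countable, subparacompact space which is $\nu$-collectionwise normal is $\lambda$-collectionwise normal.
\end{thm}

\begin{proof}
Let $X$ be such a space, let $(H_y:y<\lambda)$ be a discrete family of closed sets, and put $H=\bigcup_{y<\lambda}H_y$. Fix a decreasing open local base $(B_k(x):k<\omega)$ at each point $x$.

For $\xi\in\Theta$, choose disjoint open sets $P^0_\xi,P^1_\xi$ with $H_y\subseteq P^{Z_\xi(y)}_\xi$ for all $y<\lambda$. For $x\in H_y$, let $c_x(\xi)$ be the least $k$ such that $B_k(x)\subseteq P^{Z_\xi(y)}_\xi$. For $i<\nu$ and $y<\lambda$, define the open set
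\[
U_{i,y}=\bigcup\bigl\{B_{n(y,c_x)}(x):x\in H_y\text{ and }h(y,c_x)=i\bigr\}\setminus\bigcup_{y'\neq y}H_{y'}.
\]
By \eqref{eq:S}, for each fixed $i$ the sets $U_{i,y}$, $y<\lambda$, are pairwise disjoint. The sets $U_i=\bigcup_{y<\lambda}U_{i,y}$, $i<\nu$, cover $H$.

Apply subparacompactness to the open cover $\{U_i:i<\nu\}\cup\{X\setminus H\}$. Within each discrete family of the refinement, assign each member which meets $H$ to one $U_i$ containing it, and take unions. We obtain closed sets $F_{k,i}\subseteq U_i$, for $k<\omega$ and $i<\nu$, which cover $H$, such that $(F_{k,i}:i<\nu)$ is discrete for each $k$.

By $\nu$-collectionwise normality, for each $k$ there are pairwise disjoint open sets $W_{k,i}$, $i<\nu$, with $F_{k,i}\subseteq W_{k,i}\subseteq U_i$. Put
\[
V_{k,y}=\bigcup_{i<\nu}(W_{k,i}\cap U_{i,y}).
\]
For fixed $k$, these open sets are pairwise disjoint and cover the closed set $F_k=\bigcup_{i<\nu}F_{k,i}$. Also, $V_{k,y}$ misses $H_{y'}$ whenever $y'\neq y$. By normality, choose an open set $W_k$ with
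\[
F_k\subseteq W_k\subseteq\overline{W_k}\subseteq\bigcup_{y<\lambda}V_{k,y}.
\]
Then $H_y\cap\overline{W_k}\subseteq V_{k,y}$, so the closed set $C_{k,y}=\overline{W_k}\setminus V_{k,y}$ misses $H_y$. Hence
\[
O_y=\bigcup_{k<\omega}\Bigl((W_k\cap V_{k,y})\setminus\bigcup_{l\leq k}C_{l,y}\Bigr)
\]
is an open set containing $H_y$.

Finally, let $y\neq y'$ and $l\leq k$. The $l$-th term of $O_{y'}$ is contained in $W_l\cap V_{l,y'}\subseteq C_{l,y}$, so it misses the $k$-th term of $O_y$. By symmetry, $O_y\cap O_{y'}=\emptyset$.
\end{proof}

\section{A model with $\nm=\beth_\omega^+$}\label{sec:model}

Stronger conditions are smaller. For an infinite regular cardinal $\sigma$, $\Fn(J,2,\sigma)$ is the set of partial functions from $J$ to $2$ of size less than $\sigma$, ordered by reverse inclusion. The letter $\sigma$ always denotes a cardinal here. In particular, a forcing is $\sigma$-cc if all its antichains have size less than $\sigma$. We refer to \cite{jech} for standard facts on forcing.

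\subsection{Cohen conditions}

In this subsection $\theta$ and $\lambda$ are infinite cardinals, and $\mathbb P=\Fn(\theta\times\lambda,2,\sigma)$. A generic filter $G\subseteq\mathbb P$ gives functions
\[
Z_\xi:\lambda\to2,\qquad Z_\xi(y)=\Bigl(\bigcup G\Bigr)(\xi,y)\qquad(\xi<\theta).
\]
These will be the functions in Definition~\ref{def:S}, with $\Theta=\theta$.

The first lemma bounds a natural number without deciding $Z_\xi(y)$. This device is familiar from the forcing proofs that normal spaces are collectionwise Hausdorff; see \cite{tall,dtw}.

\begin{lemma}\label{lem:flip}
Let $\mathbb Q$ be a forcing, and let $\dot m$ be a $(\mathbb Q\times\mathbb P)$-name for a natural number. If $(q,p)\in\mathbb Q\times\mathbb P$ and $(\xi,y)\notin\dom p$, then there are $(q',p')\leq(q,p)$ and $n<\omega$ such that $(\xi,y)\notin\dom p'$ and $(q',p')\Vdash\dot m\leq n$.
\end{lemma}

\begin{proof}
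Give $(\xi,y)$ the value $0$, and extend to a condition forcing $\dot m=n_0$. In this condition, change the value at $(\xi,y)$ to $1$, and extend again to force $\dot m=n_1$. Remove $(\xi,y)$ from the domain, and call the result $(q',p')$. For $j<2$, the extension of $(q',p')$ which gives $(\xi,y)$ the value $j$ forces $\dot m=n_j$. So $n=\max\{n_0,n_1\}$ works.
\end{proof}

Let $J$ be the disjoint union of $\theta\times\lambda$ and $\lambda$. For $t\in\mathbb P$ and $y<\lambda$, define a partial function from $J$ to $2$ by
\[
t[y]=t\cup\{(y,1)\}\cup\{(w,0):w\neq y\text{ and }(\xi,w)\in\dom t\text{ for some }\xi\}.
\]

\begin{lemma}\label{lem:amalgam}
Let $y\neq y'$, $\xi<\theta$ and $t,t'\in\mathbb P$. Suppose that $(\xi,y)\notin\dom t$, that $(\xi,y')\notin\dom t'$, and that $t[y]\cup t'[y']$ is a function. Then
\[
t\cup t'\cup\{((\xi,y),0),\ ((\xi,y'),1)\}\in\mathbb P.
\]
\end{lemma}

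\begin{proof}
Clearly $t\cup t'$ is a function. If $(\xi,y)\in\dom t'$, then $t'[y']$ has value $0$ at $y$, whereas $t[y]$ has value $1$ there. So $(\xi,y)\notin\dom t'$. Symmetrically, $(\xi,y')\notin\dom t$.
\end{proof}

\subsection{The successor step}

We use the theorem of Engelking and Kar\l owicz \cite{ek} in the following form. If $\nu^\sigma=\nu$ and $|J|\leq2^\nu$, then there are functions $f_i:J\to2$, $i<\nu$, such that every partial function from $J$ to $2$ of size at most $\sigma$ is contained in some $f_i$.

\begin{proposition}\label{prop:successor}
Let $\sigma$ be regular with $\sigma^{<\sigma}=\sigma$ and $2^\sigma=\sigma^+$. Put $\nu=\sigma^+$, and let $\nu\leq\lambda\leq2^\nu$. Let $\mathbb Q$ be a $\sigma$-cc forcing of size at most $\nu$, and let $\mathbb P=\Fn(\nu\times\lambda,2,\sigma)$. Then $\mathbb Q\times\mathbb P$ forces $S(\lambda,\nu)$.
\end{proposition}

\begin{proof}
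In $V$ we have $\nu^\sigma=\nu$. Fix there functions $f_i:J\to2$, $i<\nu$, as above. Let $K\times G$ be generic for $\mathbb Q\times\mathbb P$.

Let $y<\lambda$, and let $\dot c$ be a name which is forced to be a function from $\nu$ to $\omega$. A \emph{system} for $(y,\dot c)$ is a tuple $(r,n,A,(q_\xi,t_\xi)_{\xi\in A})\in V$ such that:
\begin{enumerate}[label=(\alph*)]
\item $n<\omega$, and $A\subseteq\nu$ has order type $\sigma$;
\item $r$ and the $t_\xi$, $\xi\in A$, are conditions in $\mathbb P$ with pairwise disjoint domains;
\item for every $\xi\in A$, we have $q_\xi\in\mathbb Q$, $(\xi,y)\notin\dom t_\xi$ and $(q_\xi,r\cup t_\xi)\Vdash\dot c(\xi)\leq n$.
\end{enumerate}
The system is \emph{active} if $r\in G$ and the set $A^*=\{\xi\in A:q_\xi\in K\}$ is unbounded in $A$.

\begin{claim}
There is an active system for $(y,\dot c)$.
\end{claim}

\begin{proof}[Proof of the claim]
We argue by density, in $V$. Let $(q,p)$ be a condition. For each of the $\nu$ many $\xi$ with $(\xi,y)\notin\dom p$, Lemma~\ref{lem:flip} gives $(q_\xi,p_\xi)\leq(q,p)$ and $n_\xi<\omega$ such that $(\xi,y)\notin\dom p_\xi$ and $(q_\xi,p_\xi)\Vdash\dot c(\xi)\leq n_\xi$.

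As $\sigma^{<\sigma}=\sigma$, the $\Delta$-system lemma gives a set $A$ of order type $\sigma$ on which $n_\xi$ has a constant value $n$, the domains of the $p_\xi$ form a $\Delta$-system, and the $p_\xi$ have the same restriction $r$ to the root. Then $r\leq p$. With $t_\xi=p_\xi\setminus r$, we obtain a system.

Some $q^*\leq q$ forces that $A^*$ is unbounded in $A$. Otherwise, since $\mathbb Q$ is $\sigma$-cc and $\sigma$ is regular, there is $\xi\in A$ such that $q$ forces $A^*\subseteq\xi$. This is impossible, because $q_\xi\leq q$ forces $\xi\in A^*$. Now $(q^*,r)\leq(q,p)$ forces that the system is active.
\end{proof}

Work in $V[K\times G]$. For each $y<\lambda$ and $c:\nu\to\omega$, choose a name $\dot c$ for $c$ and an active system for $(y,\dot c)$. Let $n(y,c)$ be the number $n$ of this system.
By (b), $\bigcup_{\xi\in A}t_\xi[y]$ is a partial function from $J$ to $2$. It lies in $V$ and has size at most $\sigma$ there, so it is contained in some $f_i$. Put
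\[
h(y,c)=\bigl(A,\ (q_\xi)_{\xi\in A},\ i\bigr).
\]
These triples belong to a set of $V$ which has size $\nu^\sigma=\nu$ in $V$. So we may regard $h$ as a map into $\nu$.

Suppose that $y\neq y'$ and $h(y,c)=h(y',c')$. The chosen systems then have the form $(r,n,A,(q_\xi,t_\xi)_{\xi\in A})$ and $(r',n',A,(q_\xi,t'_\xi)_{\xi\in A})$, and they have the same set $A^*$. Both $t_\xi[y]$ and $t'_\xi[y']$ are contained in $f_i$. By Lemma~\ref{lem:amalgam},
\[
u_\xi=t_\xi\cup t'_\xi\cup\{((\xi,y),0),\ ((\xi,y'),1)\}
\]
is a condition for every $\xi\in A$, and the sequence $(u_\xi)_{\xi\in A}$ is in $V$.

By (b), each element of $\nu\times\lambda$ belongs to $\dom u_\xi$ for at most three values of $\xi$. Thus, for each $p\in\mathbb P$, the set of $\xi\in A$ with $\dom p\cap\dom u_\xi\neq\emptyset$ is bounded in $A$. It follows that $\{u_\xi:\xi\in A^*\}$ is predense in $\mathbb P$. This set belongs to $V[K]$, and $G$ is generic over $V[K]$, so $u_\xi\in G$ for some $\xi\in A^*$.

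For this $\xi$ we have $Z_\xi(y)=0$ and $Z_\xi(y')=1$. Both $(q_\xi,r\cup t_\xi)$ and $(q_\xi,r'\cup t'_\xi)$ belong to $K\times G$, so (c) gives $c(\xi)\leq n$ and $c'(\xi)\leq n'$. This is \eqref{eq:S}.
\end{proof}

\subsection{The first step}

In Proposition~\ref{prop:successor} the set $A$ was made part of the color. This is not possible with countably many colors, and we use an ultrafilter to make the sets $A$ meet.
The topological consequence of the next proposition is of the kind given by the methods of \cite{nyikos,dtw}. We prove it in the form needed here.

\begin{proposition}\label{prop:first}
Let $\kappa$ be measurable and let $\lambda$ be an infinite cardinal with $\lambda^\kappa=\lambda$. Then $\mathbb P=\Fn(\kappa\times\lambda,2,\omega)$ forces $S(\lambda,\omega)$.
\end{proposition}

\begin{proof}
Fix a nonprincipal $\kappa$-complete ultrafilter $\mathcal U$ on $\kappa$ in $V$. The words ``almost all'' refer to $\mathcal U$. Let $G\subseteq\mathbb P$ be generic.

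Let $y<\lambda$, and let $\dot c$ be a name for a function from $\kappa$ to $\omega$. Now a \emph{system} for $(y,\dot c)$ is a tuple $(r,n,A,(t_\xi)_{\xi\in A})\in V$ such that:
\begin{enumerate}[label=(\alph*)]
\item $n<\omega$, $A\in\mathcal U$, and the sizes of the conditions $t_\xi\in\mathbb P$ have a finite bound;
\item each element of $\kappa\times\lambda$ lies outside $\dom t_\xi$ for almost all $\xi$;
\item for every $\xi\in A$, we have $(\xi,y)\notin\dom t_\xi$, and $r\cup t_\xi$ is a condition forcing $\dot c(\xi)\leq n$.
\end{enumerate}

We show by density that there is a system with $r\in G$. Let $p\in\mathbb P$. For all but finitely many $\xi$, Lemma~\ref{lem:flip}, with $\mathbb Q$ trivial, gives $p_\xi\leq p$ and $n_\xi$ such that $(\xi,y)\notin\dom p_\xi$ and $p_\xi\Vdash\dot c(\xi)\leq n_\xi$.
There are $n,k<\omega$ with $n_\xi=n$ and $|p_\xi|=k$ for almost all $\xi$. Let $r$ be the set of those pairs which belong to $p_\xi$ for almost all $\xi$. Then $p\subseteq r$ and $|r|\leq k$. So there is $A\in\mathcal U$ on which $r\subseteq p_\xi$, $n_\xi=n$ and $|p_\xi|=k$. Put $t_\xi=p_\xi\setminus r$.
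If a coordinate were in $\dom t_\xi$ for almost all $\xi$, it would receive one value for almost all $\xi$, and so it would be in $\dom r$. This proves (b), and we have a system with $r\leq p$.

Let $J^*=J^\kappa/\mathcal U$, computed in $V$. Its size is at most $\lambda$. A system for $(y,\dot c)$ determines a partial function $t^*$ from $J^*$ to $2$ by
\[
t^*([g])=j\iff t_\xi[y](g(\xi))=j\text{ for almost all }\xi.
\]
By (a), $t^*$ is finite.

In $V[G]$ we have $|J^*|\leq\lambda\leq\mathfrak c$, so the product space $2^{J^*}$ has a countable dense set $\{f_i:i<\omega\}$. For each pair $(y,c)$, choose a name $\dot c$ for $c$ and a system for $(y,\dot c)$ with $r\in G$. Let $n(y,c)=n$, and let $h(y,c)$ be some $i$ with $t^*\subseteq f_i$.

Suppose that $y\neq y'$ and $h(y,c)=h(y',c')$. Mark the components of the second system with primes. Then $t_\xi[y]\cup t'_\xi[y']$ is a function for almost all $\xi$. Otherwise we could choose in $V$ a point of disagreement $g(\xi)$ for almost all $\xi$, and $t^*$ and $t'^*$ would disagree at $[g]$.
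By Lemma~\ref{lem:amalgam},
\[
u_\xi=t_\xi\cup t'_\xi\cup\{((\xi,y),0),\ ((\xi,y'),1)\}
\]
is a condition for all $\xi$ in some set $A''\in\mathcal U$ with $A''\subseteq A\cap A'$.
By (b), the domain of any $p\in\mathbb P$ misses $\dom u_\xi$ for almost all $\xi$. Hence $\{u_\xi:\xi\in A''\}$ is a predense set in $V$, and $u_\xi\in G$ for some $\xi\in A''$. As $r,r'\in G$, condition (c) shows that this $\xi$ satisfies \eqref{eq:S}.
\end{proof}

\subsection{The product and the final model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with a model $V$ of GCH in which $\kappa$ is measurable and $\square_\mu$ holds, where $\mu=\kappa^{+\omega}$. The canonical inner model for one measurable cardinal is such a model \cite{kanamori,sz}.
Let $\sigma_0=\kappa^+$ and $\sigma_{n+1}=\sigma_n^+$, and put
\[
\mathbb C=\Fn(\kappa\times\kappa^{++},2,\omega),\qquad
\mathbb P_n=\Fn(\sigma_n^+\times\sigma_n^{++},2,\sigma_n).
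\]
Let $V^*$ be a generic extension by the full-support product $\mathbb C\times\prod_{n<\omega}\mathbb P_n$.

This is an Easton product over a model of GCH \cite[Chapter~15]{jech}. It preserves cardinals and cofinalities, and in $V^*$ we have $\mathfrak c=\kappa^{++}$ and $2^{\sigma_n}=\sigma_n^{++}$ for all $n$. Hence $\beth_\omega=\mu$.
Every countable sequence of ordinals in $V^*$ belongs to the extension by the ccc forcing $\mathbb C$, so $2^\mu=\mu^{\aleph_0}=\mu^+$ in $V^*$.

\begin{claim}
$V^*$ satisfies $S(\sigma_0^+,\omega)$, and $S(\sigma_n^{++},\sigma_n^+)$ for every $n<\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
The product $\prod_{n<\omega}\mathbb P_n$ adds no $\kappa$-sequences of ordinals. In the extension by it, $\kappa$ is still measurable and $(\kappa^{++})^\kappa=\kappa^{++}$. The model $V^*$ is a $\mathbb C$-generic extension of that model. As $\sigma_0^+=\kappa^{++}$, Proposition~\ref{prop:first} gives $S(\sigma_0^+,\omega)$.

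Fix $n$, and let $V^{(n)}$ be the extension by $\prod_{l>n}\mathbb P_l$. This product adds no $\sigma_n$-sequences of ordinals. So $V^{(n)}$ satisfies $\sigma_n^{<\sigma_n}=\sigma_n$ and $2^{\sigma_n}=\sigma_n^+$, and it computes $\mathbb C,\mathbb P_0,\dots,\mathbb P_n$ as $V$ does.
The forcing $\mathbb Q=\mathbb C\times\prod_{l<n}\mathbb P_l$ has size $\sigma_n^+$. It is $\sigma_n$-cc in $V^{(n)}$. For $n=0$ it is ccc, and for $n>0$ this follows from the $\Delta$-system lemma, since its conditions have size less than $\sigma_{n-1}$ and $\sigma_{n-1}^{<\sigma_{n-1}}=\sigma_{n-1}$.
The model $V^*$ is a $(\mathbb Q\times\mathbb P_n)$-generic extension of $V^{(n)}$. Proposition~\ref{prop:successor}, applied in $V^{(n)}$ with $\lambda=\sigma_n^{++}$, gives $S(\sigma_n^{++},\sigma_n^+)$.
\end{proof}

Work in $V^*$, and let $X$ be normal, first-countable and subparacompact. Then $X$ is $\aleph_0$-collectionwise normal. By the claim, Theorem~\ref{thm:step} and induction, $X$ is $\sigma_n^+$-collectionwise normal for every $n$.
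Given a discrete family of $\mu$ closed sets, split it into countably many subfamilies of size less than $\mu$. Separate the unions of these subfamilies from one another, separate the members of each subfamily, and intersect the resulting open sets. This proves (1).

Now let $X$ be a normal Moore space with a dense set $D$ of size at most $\mu$. We recall Jones's argument \cite{jones}. If $Y\subseteq X$ is closed and discrete, choose for each $A\subseteq Y$ an open set $O_A\supseteq A$ whose closure misses $Y\setminus A$. The map $A\mapsto O_A\cap D$ is injective, so $2^{|Y|}\leq2^\mu=\mu^+$, and therefore $|Y|\leq\mu$.
Thus every discrete family of nonempty closed subsets of $X$ has size at most $\mu$. By (1), $X$ is collectionwise normal, and hence metrizable. So $\nm>\mu$.

Since cardinals are preserved, $\square_\mu$ still holds in $V^*$. Theorem~\ref{thm:fleissner} gives $\nm\leq\mu^+$, which completes the proof of (2).
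\end{proof}

Let ZC denote Zermelo set theory with choice, that is, ZFC with the separation schema but without replacement.

\begin{corollary}\label{cor:zermelo}
If the existence of a measurable cardinal is consistent with ZFC, then it is consistent with ZFC that $V_{\omega+\omega}$ satisfies NMSC. In particular, $\mathrm{ZC}+\mathrm{NMSC}$ is consistent.
\end{corollary}

\begin{proof}
Every set in $V_{\omega+\omega}$ has cardinality less than $\beth_\omega$. As $V_{\omega+\omega}$ is closed under finite products and power sets, it is correct about whether a space is normal, Moore or metrizable. It is a model of ZC, and in the model of Theorem~\ref{thm:main} it satisfies NMSC.
\end{proof}

By contrast, $\mathrm{ZFC}+\mathrm{NMSC}$ implies that $0^\dagger$ exists, and so it proves the consistency of a measurable cardinal.

If we omit the first step, then no large cardinal is needed.

\begin{thm}\label{thm:free}
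If ZFC is consistent, then it is consistent that $\beth_\omega=\aleph_\omega$ and that every $\aleph_1$-collectionwise normal, first-countable, subparacompact space is $\beth_\omega$-collectionwise normal.
\end{thm}

\begin{proof}
Start with a model of GCH, let $\sigma_n=\aleph_n$, and force with the full-support product of the posets $\mathbb P_n=\Fn(\sigma_n^+\times\sigma_n^{++},2,\sigma_n)$. In the extension, $2^{\aleph_n}=\aleph_{n+2}$ for all $n$.
The second paragraph of the proof of the preceding claim applies with $\mathbb Q=\prod_{l<n}\mathbb P_l$, which is the trivial forcing for $n=0$. It gives $S(\aleph_{n+2},\aleph_{n+1})$ for all $n$. Now argue as in the proof of Theorem~\ref{thm:main}(1), starting from $\aleph_1$.
\end{proof}

\section{Concluding remarks}

We have shown that the large cardinal strength of NMSC does not exceed a measurable cardinal until density $\beth_\omega^+$, and that it has already reached $0^\#$ at density $2^{2^{\aleph_1}}$. The following table places these results among the earlier ones.

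\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Statement} & \textbf{Consistent relative to} & \textbf{Implies}\\
\midrule
$\nm>\aleph_0$ & ZFC \cite{jones} & there is no $Q$-set \cite{bing}\\
$\nm>2^{2^{\aleph_1}}$ & a measurable (Theorem~\ref{thm:main}) & $0^\#$ exists (Theorem~\ref{thm:sharp})\\
$\nm>\beth_\omega$ & a measurable (Theorem~\ref{thm:main}) & $0^\#$ exists (Theorem~\ref{thm:sharp})\\
$\nm>\beth_\omega^+$ & an $\omega_1$-strongly compact \cite{bds} & $0^\dagger$ exists \cite{fleissner82,dj}\\
\bottomrule
\end{tabular}
\end{center}

Proposition~\ref{prop:successor} steps up from $\nu$ by adding many subsets to a smaller cardinal, so it gives nothing when $\nu$ is a strong limit. The first question below asks whether that obstacle can be passed in another way. By Theorems~\ref{thm:fleissner} and~\ref{thm:step}, $S(\beth_\omega^+,\beth_\omega)$ fails in our model.

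\begin{prob}\hfill
\begin{enumerate}[label=(\arabic*)]
\item Can $S(\mu^+,\mu)$ and $\square_\mu$ both hold at a singular strong limit cardinal $\mu$ of countable cofinality?
\item Does $\nm>\beth_\omega$ imply that there is an inner model with a measurable cardinal?
\item Can subparacompactness be omitted from Theorem~\ref{thm:main}(1)?
\end{enumerate}
\end{prob}

\end{document}
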